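\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The Sharp Design-Free Rate of Convergence of Iterative Regularization to the Gaussian Process Interpolator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian process (GP) emulators of deterministic simulators are usually computed with a nugget, and then they no longer interpolate. Ranjan, Haynes and Karsten (2011) showed that, for each fixed design, $M$ steps of iterative regularization with nugget $\delta$ recover the GP interpolator as $M\to\infty$. The known geometric rate deteriorates with the smallest eigenvalue of the correlation matrix, so it says little about the near-singular designs for which the method is intended. In this paper, we determine the worst-case error over all designs, for the whole power exponential family. If the largest power is $p<2$, the excess mean squared error over designs of bounded size has exact order $(\delta/M)^\gamma$, where $\gamma=\min\{1,2/p-1\}$. With one input, the bound is also free of the run size. With two or more inputs, convergence is never uniform in the run size, and for the Gaussian correlation uniform convergence already fails for two runs. We also give a recursion with one solve per step that attains $(\delta/M^2)^\gamma$, and show that no scheme with fixed coefficients has a better order.
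\end{abstract}

\section{Introduction}

An expensive deterministic simulator is commonly emulated by a Gaussian process (Sacks, Welch, Mitchell and Wynn 1989). The outputs carry no noise, so the natural predictor is the GP interpolator. Computing it requires linear solves with the correlation matrix $R$, which is nearly singular when design points crowd together or the correlation decays slowly. Karvonen and Oates (2026) quantify this for the Gaussian correlation, and Scott (2026) documents its effect on model fitting in double precision. Replacing $R$ by $R+\delta I$ restores stability but changes the predictor; see Peng and Wu (2014) on the choice of the nugget $\delta$.

Ranjan, Haynes and Karsten (2011; hereafter RHK) proposed to undo this change by $M$ repeated solves with $R+\delta I$. Their main result (Lemmas 2 and 3 there) is that, for a fixed design and prediction point, the predictor and its mean squared error (MSE) converge to those of the interpolator. They give no rate. Their scheme is iterated Tikhonov regularization, for which two kinds of rates are known. One is geometric with ratio $\delta/(\delta+\lambda_1)$, where $\lambda_1$ is the smallest eigenvalue of $R$, and this ratio can be arbitrarily close to one. The other is algebraic and assumes a source condition on the solution (Engl, Hanke and Neubauer 1996; Hanke and Groetsch 1998), as do recent results on rational Krylov accelerations (Kindermann 2026). That theory does not say whether kriging weights satisfy such a condition uniformly in the design. Fill distance bounds (Wendland and Rieger 2005) measure the distance to the simulator rather than to the interpolator. We know of no earlier rate for the latter distance, at unsampled points, that holds for all designs.

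Here, we determine when the convergence of RHK is uniform over designs, and find its exact order whenever it is. The upper bounds assume nothing about the spacing of the points, the hyper-parameters or the spectrum of $R$. We also accelerate the iteration, so that the same worst-case accuracy needs only about the square root of the number of solves.

Section~2 illustrates the question with two runs, and Section~3 reviews the model and the iteration. In Section~4, we compare each iteration with a single small nugget. Section~5 states the main theorem and proves the upper bounds. The examples of Section~6 give the lower bounds, and Section~7 closes with remarks for practitioners.

\section{Motivating example}

Suppose that a simulator with one input is run at $0$ and at a small $h>0$, and that we wish to predict at $1$. Take the correlation $\exp(-\theta|t|^p)$. For $1<p\le2$, the difference of the two outputs has variance of order $h^p$ and covariance of order $h$ with the unknown output. The interpolator uses this difference to reduce its MSE by an amount of order $h^{2-p}$. The iterative predictor ignores the difference until $M/\delta$ is of order $h^{-p}$ (see Example~1 for details).

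The worst spacing therefore costs about $(\delta/M)^{2/p-1}$. For $p=2$ and $\theta=1/2$, the cost tends to the fraction $1/e$ of the process variance as $h\to0$, however large $M$ is. A real design may contain many clusters, nested at many scales, and one might expect it to behave much worse than a single pair. We shall see that, for any bounded number of runs, the exponent is never worse.

\section{Background review}

\subsection{Gaussian process model}

Let $x_1,\dots,x_n$ be distinct points of $\chi=[0,1]^d$ with outputs $Y$. We model $y(x)=\mu+z(x)$, where $\mu$ is unknown and $z$ is a centered GP with correlation
\[
K(h)=\prod_{k=1}^d\exp(-\theta_k|h_k|^{p_k}),\qquad \theta_k>0,\quad 0<p_k\le2 .
\]
The process variance is set to one. Write $R_{ij}=K(x_i-x_j)$, $r_i=K(x-x_i)$, and
\[
p=\max_kp_k,\qquad \gamma=\min\{1,\,2/p-1\}.
\]
Let $e_x$ be the unit mass at $x$. We identify $c\in\mathbb R^n$ with the measure $\sum c_ie_{x_i}$, and $|c|$ is its Euclidean norm. For finitely supported measures, $\langle\nu,\nu'\rangle$ is the covariance of $\int z\,d\nu$ and $\int z\,d\nu'$, and $\|\nu\|$ is the corresponding norm. A \emph{contrast} is a measure on the design with total mass zero.

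If $\one'c=1$, the predictor $c'Y$ has MSE $V(c)=\|e_x-c\|^2=1-2c'r+c'Rc$. For a positive definite matrix $G$, the minimizer of $c'G^{-1}c-2c'r$ subject to $\one'c=1$ is
\begin{equation}\label{CG}
C_G=G(r+m\one),\qquad m=\frac{1-\one'Gr}{\one'G\one}.
\end{equation}
The choice $G=R^{-1}$ gives the weights $C$ of the interpolator $\hat y(x)=C'Y$, with MSE $s^2(x)$. Since $e_x-C$ is orthogonal to all contrasts,
\[
\Delta(c):=V(c)-s^2(x)=\|c-C\|^2=E\{c'Y-\hat y(x)\}^2 .
\]
Thus the excess MSE $\Delta$ measures the convergence of both the predictor and its MSE.

Let $\HH$ be the reproducing kernel Hilbert space of $K$. It is the tensor product of the univariate spaces, $\|K*\nu\|_\HH=\|\nu\|$, and $|\nu(F)|\le\|\nu\|\|F\|_\HH$. For a deterministic simulator $y=\mu+F$ with $F\in\HH$, it follows that
\begin{equation}\label{det}
|c'Y-\hat y(x)|\le\Delta(c)^{1/2}\|F\|_\HH .
\end{equation}
Among all interpolants of the form constant plus $F$, $\hat y$ is the unique one with least $\|F\|_\HH$.

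A tilde denotes the Fourier transform, and $\|F\|_{(a)}^2=\int(1+\xi^2)^a|\tilde F|^2d\xi$. For $d=1$, $\theta=1$ and $p<2$, the function $\tilde K$ is a multiple of a symmetric stable density. It is positive and continuous, and for some $\kappa>0$,
\begin{equation}\label{stable}
\tilde K(\xi)=\kappa^{-1}|\xi|^{-1-p}\{1+O(|\xi|^{-p})\},\qquad|\xi|\to\infty
\end{equation}
(Zolotarev 1986, Chapter 2). Hence $\|F\|_\HH^2=(2\pi)^{-1}\int|\tilde F|^2/\tilde K$ is equivalent to $\|F\|_{((1+p)/2)}^2$.

\subsection{The iterative approach}

For $0<\delta<1$, put $R_\delta=R+\delta I$. The predictor of RHK is $C_G'Y$ with $G$ equal to
\[
G_M=\sum_{k=1}^M\delta^{k-1}R_\delta^{-k}.
\]
Their theorem says that $\Delta(C_{G_M})\to0$ for each design and each $x$. When $G=g(R)$, we call $\rho(\lambda)=1-\lambda g(\lambda)$ the residual function. For $G_M$ it is $(1+\lambda/\delta)^{-M}$.

\section{The Effective Nugget}

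We say that $G$ has \emph{effective nugget at most} $\epsilon$ if $R\preceq G^{-1}\preceq R+\epsilon I$. Such matrices can all be handled through the single quantity
\[
T(\epsilon)=\min_{\one'c=1}\{\Delta(c)+\epsilon|c|^2\}.
\]

\begin{lemma}\label{L1}
If $G$ has effective nugget at most $\epsilon\le1$, then $\Delta(C_G)\le T(\epsilon)$ and $|C_G|^2\le11\|G\|_2$. If $x$ is a design point, then $T(\epsilon)\le\epsilon$.
\end{lemma}

\pf Put $N=G^{-1}-R$. The vector $C_G$ minimizes $V(c)+c'Nc$, so whenever $\one'c=1$,
\[
V(C_G)+C_G'NC_G\le V(c)+\epsilon|c|^2 .
\]
This proves the first claim. For $c=e_{x_1}$ the right side is at most $3$. Hence $\|C_G\|\le1+\sqrt3$ and $C_G'G^{-1}C_G\le(1+\sqrt3)^2+3\le11$, which proves the second. For the third, take $c=e_x$.\epf

To accelerate the iteration, we apply the classical idea of semi-iterative methods (Hanke 1991) to $R_\delta^{-1}$, with the Fej\'er kernel as residual. Given a vector $w$, put $t_0=0$, $t_1=R_\delta^{-1}w$ and
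\begin{equation}\label{rec}
t_{j+1}=R_\delta^{-1}\{4\delta t_j+(4j^2+2)w\}-2t_j-t_{j-1},\qquad G_M^*w=t_M/M^2 .
\end{equation}
As with $G_M$, this takes one Cholesky factorization and $M$ solves.

\begin{lemma}\label{L2}
The effective nugget of $G_M$ is at most $\delta/M$, and that of $G_M^*$ is at most $3\delta/(M^2+2)$.
\end{lemma}

\pf We must bound $1/g(\lambda)-\lambda=\lambda\rho/(1-\rho)$ for $\lambda>0$. For $G_M$ it equals $\lambda/\{(1+\lambda/\delta)^M-1\}$, which lies in $[0,\delta/M]$.

For $G_M^*$, write $\lambda=\delta\tan^2\phi$ with $0<\phi<\pi/2$, so that $\delta/(\lambda+\delta)=\cos^2\phi$. The functions $Q_j=\sin^2(j\phi)\cot^2\phi$ satisfy
\[
Q_{j+1}+Q_{j-1}=(4\cos^2\phi-2)Q_j+2\cos^2\phi .
\]
Substitution shows that $(j^2-Q_j)/\lambda$ solves the scalar form of (\ref{rec}) with $w=1$. Hence $\rho=Q_M/M^2\in[0,1)$ and, where $\rho\ne0$,
\[
\frac{\lambda\rho}{1-\rho}=\frac{\delta}{1+D(\phi)},\qquad D(\phi)=M^2\csc^2(M\phi)-\csc^2\phi=\sum_{j=1}^{M-1}\csc^2\Big(\phi+\frac{j\pi}M\Big).
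\]
On $|\phi|<\pi/M$ the last sum is even and convex, so it is at least its value $(M^2-1)/3$ at zero. For $\pi/M\le\phi<\pi/2$ we have $\sin\phi\ge2/M$, so $D\ge3M^2/4$. In both cases $1+D\ge(M^2+2)/3$.\epf

In particular, for every design and every power, including $p=2$, the MSE at the design points is at most $\delta/M$ for $G_M$ and $3\delta/(M^2+2)$ for $G_M^*$. The accelerated predictor is computed as follows.
\begin{enumerate}
\item Choose $\theta$ and $\delta$, for instance as in RHK, and factorize $R_\delta$.
\item Run (\ref{rec}) with $w=Y$ and with $w=\one$, and put $\hat\mu=\one'G_M^*Y/\one'G_M^*\one$.
\item Predict by $\hat\mu+r'G_M^*(Y-\hat\mu\one)$.
\end{enumerate}

\noindent\textbf{Remark:} Suppose that only a symmetric $\bar R$ with $\|\bar R-R\|_2\le\eta$ is available. Then $R\preceq\bar R+\eta I\preceq R+2\eta I$. Running either iteration on $\bar R+\eta I$ therefore adds at most $2\eta$ to the bounds in Lemma~\ref{L2}.

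\section{Design-Free Rates of Convergence}

For a rule $G=g(R)$, let $\mathcal E_n(G)$ be the supremum of $\Delta(C_G)$ over all $x\in\chi$ and all designs with at most $n$ points.

\begin{theorem}\label{main}
Let $0<\delta<1$, $M\ge1$ and $n\ge2$. Below, $b>0$ depends only on $d$, $\theta$ and the powers $p_k$.
\begin{enumerate}
\item[(a)] If $p<2$, there is a constant $B$, depending only on $n$, $d$ and the powers, such that
\[
b\Big(\frac\delta M\Big)^\gamma\le\mathcal E_n(G_M)\le B\Big(\frac\delta M\Big)^\gamma,\qquad
b\Big(\frac\delta{M^2}\Big)^\gamma\le\mathcal E_n(G_M^*)\le B\Big(\frac\delta{M^2}\Big)^\gamma .
\]
\item[(b)] If $p<2$ and $d=1$, then $B$ can be chosen to depend only on $p$.
\item[(c)] Let $G$ be $G_M$ or $G_M^*$. If $p=2$, then $\mathcal E_2(G)\ge b$. If $d\ge2$, then $\sup_n\mathcal E_n(G)\ge b$, whatever the powers.
\item[(d)] Let $g(\lambda)=P(\lambda)/\prod_{j=1}^M(\lambda+\delta_j)$, where $\deg P<M$, every $\delta_j\ge\delta$, and $g$ does not depend on the design. If (\ref{CG}) is defined for $G=g(R)$, then $\mathcal E_2(G)\ge b(\delta/M^2)^\gamma$.
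\end{enumerate}
\end{theorem}

Thus convergence is uniform over designs of bounded size exactly when $p<2$. It is uniform over all designs exactly when $p<2$ and $d=1$. Part (d) shows that varying the nugget above the stability threshold $\delta$ cannot improve on the order of $G_M^*$.

By Lemmas~\ref{L1} and \ref{L2}, the upper bounds follow from $T(\epsilon)\le B\epsilon^\gamma$ for $0<\epsilon\le1$, which we prove in Lemmas~\ref{L3} and \ref{L5}. In both proofs we rescale the inputs so that $\theta_k=1$, and allow the points to lie anywhere in $\mathbb R^d$. The letters $b$ and $B$ then denote positive constants that may change from line to line and depend only on the quantities named in the lemma.

\subsection{A bounded number of runs}

We expand the kriging weights in contrasts that are sorted by variance. The proof combines local nondeterminism (Berman 1973) with an idea from weighted least squares, that certain bounds do not depend on the weights (Stewart 1989).

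\begin{lemma}\label{L3}
If $p<2$, then $T(\epsilon)\le B\epsilon^\gamma$ for $0<\epsilon\le1$, where $B$ depends only on $n$, $d$ and the powers.
\end{lemma}

\pf Put $\eta=\min\{1,1/p\}$, so that $\gamma=2\eta-1$.

\emph{One coordinate.} Fix $k$, let $K$ denote the $k$-th factor, and let $t_0<t_1<\cdots$ be the distinct $k$-th coordinates of $x,x_1,\dots,x_n$. Put $\nu_0=e_{t_0}$ and $h_0=1$. For $j\ge1$, put $\nu_j=e_{t_j}-e_{t_{j-1}}$ and $h_j=\min\{1,t_j-t_{j-1}\}$. With $w_j=h_j^{p_k}$, we claim that
\begin{equation}\label{gram}
|\langle\nu_i,\nu_j\rangle|\le Bw_i^\eta w_j^{1-\eta},\qquad\Big\|\sum a_j\nu_j\Big\|^2\ge b\sum w_ja_j^2 .
\end{equation}
If $p_k\le1$, then $|K(t+h)-K(t)|\le\min\{1,|h|\}^{p_k}$, so $|\langle\nu_i,\nu_j\rangle|\le2w_i$. If $p_k>1$, then $K$ and $K'$ are bounded and H\"older of order $p_k-1$. So $K*\nu_j$ and its derivative are bounded by $Bh_j^{p_k-1}$, and $|\langle\nu_i,\nu_j\rangle|\le Bh_ih_j^{p_k-1}$. In both cases the first inequality holds with $\eta_k=\min\{1,1/p_k\}$ in place of $\eta$. By symmetry it holds with $1-\eta_k$. Geometric means give every exponent in between, including $\eta$.

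For the second inequality, define a continuous piecewise linear function $F_j$ as follows. It vanishes up to $t_j-h_j$, rises to $1$ at $t_j$, and stays at $1$ across every later gap of length at most $2$. In a longer gap it falls to $0$ over the first unit of length and returns to $1$ over the last. After the last point it falls to $0$ over a unit interval. Then $\nu_i(F_j)$ is $1$ for $i=j$ and $0$ otherwise.

The derivative $F_j'$ is a signed sum of at most $2n+2$ uniform densities, on intervals of length $1$ or $h_j$, and $\int|F_j|\le B$. Hence
\[
|\tilde F_j(\xi)|\le B\min\{1,\ |\xi|^{-1},\ h_j^{-1}\xi^{-2}\}.
\]
Since $p_k<2$, (\ref{stable}) gives $\|F_j\|_\HH^2\le B/w_j$. Applying $\sum a_i\nu_i$ to $F_j$ gives $w_ja_j^2\le B\|\sum a_i\nu_i\|^2$. Summing over $j$ proves (\ref{gram}).

\emph{All coordinates.} From now on, $\nu_j$ runs over the tensor products of these measures, and $w_j\le1$ over the products of their weights. There are at most $(n+1)^d$ of them. Their Gram matrix is a Kronecker product, so (\ref{gram}) still holds. In this basis, each of $e_x,e_{x_1},\dots,e_{x_n}$ has all its coordinates in $\{0,1\}$.

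Order the basis by decreasing $w_j$, and let $v_1,v_2,\dots$ be the reduced echelon basis of the space of contrasts. Let $\omega_l$ be the weight at the pivot of $v_l$. Then $v_l$ involves only elements with $w_j\le\omega_l$. Its coordinate is $1$ at its own pivot and $0$ at the other pivots. The $v_l$ are determined by a $0$--$1$ matrix of bounded size, and there are finitely many such matrices. So their coefficients are bounded by $B$, both in the $\nu_j$ and in the $e_{x_i}$.

Let $\Gamma$ be the Gram matrix of the $v_l$, let $\Omega=\mathrm{diag}(\omega_l)$, and let $g_l=\langle v_l,e_x-e_{x_1}\rangle$. From (\ref{gram}),
\[
|\Gamma_{ll'}|\le B\omega_l^\eta\omega_{l'}^{1-\eta},\qquad\Gamma\succeq b\,\Omega,\qquad|g_l|\le B\omega_l^\eta .
\]
The matrix $\Omega^{-\eta}\Gamma\Omega^{\eta-1}$ therefore has bounded entries, and its determinant $\det\Gamma/\det\Omega$ is bounded below. By Cramer's rule its inverse is bounded. Now $C=e_{x_1}+\sum a_lv_l$ with $\Gamma a=g$, and so
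\[
|a_l|\le B\omega_l^{\eta-1}.
\]
Take $c=e_{x_1}+\sum_{\omega_l\ge\epsilon}a_lv_l$. Since $1/2<\eta\le1$,
\[
\Delta(c)\le B\Big(\sum_{\omega_l<\epsilon}\omega_l^{\eta-1/2}\Big)^2\le B\epsilon^{2\eta-1},\qquad\epsilon|c|^2\le B\epsilon\cdot\epsilon^{2\eta-2}.
\]
This proves the lemma.\epf

\subsection{One input and any number of runs}

Cramer's rule gives no useful control as $n$ grows. For $d=1$ and $1<p<2$, we instead bound the $\ell^p$ norm of the weights by testing the kriging equations against a power of the residual. This uses an auxiliary inequality of Stroock--Varopoulos type (Varopoulos 1985). The classical argument applies to operators of order at most two, and for higher orders such inequalities fail for some exponents (Li and Sire 2021). We therefore prove the one case that we need.

Put $q=p-1$ and $\Phi(a)=\sgn(a)|a|^q$. Let $\Phi_\alpha$ be the convolution of $\Phi$ with the $N(0,\alpha^2)$ density. It is smooth, odd and increasing, and $|\Phi_\alpha(a)-\Phi_\alpha(a')|\le2|a-a'|^q$. Let $\mathcal L$ be the operator with Fourier multiplier $\kappa|\xi|^{1+p}$.

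\begin{lemma}\label{L4}
Let $1<p<2$, and let $u$ be a real, compactly supported function with $u''\in L^1(\mathbb R)$. Then $\int\Phi_\alpha(u)\,\mathcal Lu\ge0$, where the integral is understood through Plancherel's formula.
\end{lemma}

\pf Define $\Lambda g(y)=\int\{g(y)-g(t)\}|t-y|^{-p}dt$. Its multiplier is a positive multiple of $|\xi|^q$. With $w=\Phi_\alpha'$, the claim is that $\int w(u)u'\,\Lambda u'\ge0$.

It suffices to prove this for compactly supported, continuous, piecewise linear $u$. Indeed, let $u_k$ interpolate $u$ on the grid $\mathbb Z/k$. The functions $u_k'$ and $w(u_k)u_k'$ converge uniformly, have a common compact support, and have bounded total variation. Their transforms thus converge pointwise and are bounded by a multiple of $(1+|\xi|)^{-1}$. Dominated convergence applies because $q<1$.

Let $u$ be piecewise linear, and let $\tau$ differ from the values of $u$ at its knots. Let $y_1<y_2<\cdots$ be the solutions of $u=\tau$, and write $u'(y_j)=\sigma_j\beta_j$ with $\sigma_j=\pm1$ and $\beta_j>0$. Put
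\[
\psi(\tau)=\sum_j\beta_j^p,\qquad S(\tau)=\sum_j\sigma_j\Lambda u'(y_j).
\]
Then $\psi$ is a nonnegative step function with compact support. We show that
\begin{equation}\label{level}
S(\tau)\ge p^{-1}\Lambda\psi(\tau).
\end{equation}
This is enough. The function $w$ is bounded and Lipschitz, and it is the convolution of $q|a|^{q-1}$ with a normal density. Since the transform of $|a|^{q-1}$ is a positive multiple of $|\xi|^{-q}$, $\Lambda w$ is a positive multiple of that density. Changing variables on each linear piece, we get
\[
\int w(u)u'\,\Lambda u'=\int wS\ge\frac1p\int w\,\Lambda\psi=\frac1p\int\psi\,\Lambda w\ge0 .
\]

To prove (\ref{level}), fix $\tau$, and put $F=|u-\tau|$ and $A=\{F\ge\ell\}$. For small $\ell>0$, the complement of $A$ consists of the intervals $|t-y_j|<\ell/\beta_j$, on which $u$ is linear. A change of variables gives
\begin{equation}\label{psi}
\Lambda\psi(\tau)=\frac2q\psi(\tau)\ell^{-q}-\int_A|u'|^{p+1}F^{-p}.
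\end{equation}
Integrating by parts over $|t-y_j|>\ell/\beta_j$ gives
\[
\sigma_j\Lambda u'(y_j)=\frac{2p}q\beta_j^p\ell^{-q}-p\int_A\frac{\sigma_j\,\sgn(t-y_j)\{u(t)-\tau\}}{|t-y_j|^{p+1}}\,dt+O(\ell^2),
\]
where the remainder comes from the intervals around the other $y_i$. Fix $t$, and let $y_j$ move away from $t$ on either side. The integrands start with a positive term, alternate in sign and decrease in modulus. Their sum is at most the first term. Hence
\begin{equation}\label{alt}
S(\tau)\ge\frac{2p}q\psi(\tau)\ell^{-q}-p\sum_{I,j}X_{I,j}+O(\ell^2),\qquad X_{I,j}=\int_{I\cap A}\frac{F(t)\,dt}{|t-y_j|^{p+1}} .
\end{equation}
Here $I$ runs over the components of $\{F>0\}$ and $y_j$ over the endpoints of $I$, so each $j$ occurs twice.

We bound $X_{I,j}$ as in Hardy's inequality. Let $\dot F_+$ be the positive part of the derivative of $F$ in the direction away from $y_j$. Integration by parts, followed by Young's inequality, gives
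\[
pX_{I,j}\le\beta_j^p\ell^{-q}+\int_{I\cap A}\frac{\dot F_+\,dt}{|t-y_j|^p}
\le\beta_j^p\ell^{-q}+\frac1{p+1}\int_{I\cap A}\dot F_+^{p+1}F^{-p}+\frac p{p+1}X_{I,j}.
\]
Solve this for $X_{I,j}$ and sum. The two endpoints of $I$ use the disjoint sets $\{F'>0\}$ and $\{F'<0\}$, so
\[
p\sum_{I,j}X_{I,j}\le\frac{2(p+1)}p\psi(\tau)\ell^{-q}+\frac1p\int_A|u'|^{p+1}F^{-p}.
\]
Since $2p/q-2(p+1)/p=2/(pq)$, (\ref{psi}) and (\ref{alt}) give $S(\tau)\ge p^{-1}\Lambda\psi(\tau)+O(\ell^2)$. Letting $\ell\to0$ proves (\ref{level}).\epf

\begin{lemma}\label{L5}
If $d=1$ and $p<2$, then $T(\epsilon)\le B\epsilon^\gamma$ for $0<\epsilon\le1$, where $B$ depends only on $p$. For $p\le1$ one can take $B=1$.
\end{lemma}

\pf \emph{The case $p\le1$.} Here we use the maximum principle familiar from covariances that are Green functions (see Eisenbaum 2003). Since $\exp(-t^p)$ is completely monotone, $K(t)=E\,e^{-Z|t|}$ for a positive random variable $Z$. So $\tilde K(\xi)=E\{2Z/(Z^2+\xi^2)\}$ is a Stieltjes function of $\xi^2$. The reciprocal of a nonzero Stieltjes function is a Bernstein function (Schilling, Song and Vondra\v cek 2012, Theorem 7.3). Its L\'evy representation yields
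\[
\|F\|_\HH^2=a_0\int F^2+a_1\int F'^2+\iint\{F(t+h)-F(t)\}^2dt\,J(dh)
\]
with $a_0,a_1\ge0$ and a positive measure $J$. Composing $F$ with a $1$-Lipschitz map that fixes $0$ does not increase this norm.

The weight $C_i$, as a function of $x$, is the interpolator of the $i$-th unit vector. Clipping it to $[0,1]$ preserves the data and does not increase the norm of its nonconstant part. By uniqueness, $0\le C_i\le1$. As $\sum C_i=1$, we get $T(\epsilon)\le\epsilon|C|^2\le\epsilon$.

\emph{The case $1<p<2$.} Let $c=c_\epsilon$ attain $T(\epsilon)$. Then $T(0)=0$ and $T'(\epsilon)=|c_\epsilon|^2$, so it suffices to show that $|c|^2\le B\epsilon^{\gamma-1}$. Put $f=K*(e_x-c)$. By (\ref{CG}) with $G=(R+\epsilon I)^{-1}$, and by comparison with $e_{x_1}$,
\begin{equation}\label{EL}
f(x_i)+m=\epsilon c_i\quad(1\le i\le n),\qquad\|f\|_\HH^2+\epsilon|c|^2\le3 .
\end{equation}
By (\ref{stable}), $(\mathcal L+\mathcal B)f=e_x-c$, where $\mathcal B$ has a multiplier of size $O(1+|\xi|)$.

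Fix a smooth function $0\le\zeta\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\zeta_t=\zeta(\cdot-t)$ and $u_t=\zeta_t(f+m)$. Lemma~\ref{L4} applies to $u_t$, because $K''\in L^1$. Moreover,
\begin{equation}\label{loc}
\mathcal Lu_t=\zeta_t(e_x-c)+g_t,\qquad g_t=\{\mathcal L(\zeta_tf)-\zeta_t\mathcal Lf\}-\zeta_t\mathcal Bf+m\mathcal L\zeta_t .
\end{equation}

Let $v=\Phi_\alpha(u_t)$. It has compact support and $v''\in L^1$, so $v\in\HH$. The H\"older bound on $\Phi_\alpha$ gives $\sup|v|\le B\|u_t\|_{(1)}^q$. Since $u_t$ is supported in an interval of length $2$, H\"older's inequality also gives $\int v^2\le B\|u_t\|_{(1)}^{2q}$ and
\[
\int\{v(y+h)-v(y)\}^2dy\le B\min\{1,|h|\}^{2q}\|u_t\|_{(1)}^{2q}.
\]
Integrating against $|h|^{-1-q}dh$ shows that $\|v\|_{(q/2)}\le B\|u_t\|_{(1)}^q$, uniformly in $\alpha$.

Now pair (\ref{loc}) with $v$. The left side is nonnegative by Lemma~\ref{L4}. By (\ref{EL}), $v(x_i)=\Phi_\alpha(\epsilon c_i\zeta_t(x_i))$, so $c_iv(x_i)\ge0$ for every $i$. Letting $\alpha\to0$, we obtain
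\[
\epsilon^q\sum_{|x_i-t|\le1/2}|c_i|^p\le Ba_t^p,\qquad a_t=\zeta_t(x)+\|g_t\|_{(-q/2)}+\|u_t\|_{(1)} .
\]
The $\ell^2$ norm is at most the $\ell^p$ norm, and $-2q/p=\gamma-1$. Raise the last inequality to the power $2/p$, and integrate over $U=\bigcup_i[x_i-\frac12,x_i+\frac12]$. This gives
\[
|c|^2\le B\epsilon^{\gamma-1}\int_Ua_t^2\,dt .
\]

It remains to bound the integral. By Fubini's theorem, $\|\zeta_tf\|_{(1)}^2$ and $\|\zeta_t\mathcal Bf\|_{(0)}^2$ have integrals over $t\in\mathbb R$ at most $B\|f\|_{(1)}^2\le B$. For the term in braces in (\ref{loc}), Plancherel's theorem in $t$ bounds the integral of its squared norm by
\[
B\iint(1+|\xi|)^{-q}\big(|\xi|^{1+p}-|\xi'|^{1+p}\big)^2|\tilde\zeta(\xi-\xi')|^2|\tilde f(\xi')|^2d\xi\,d\xi'
\le B\int(1+|\xi'|)^{2p-q}|\tilde f(\xi')|^2d\xi' .
\]
Here we used the mean value theorem and the rapid decay of $\tilde\zeta$. Since $2p-q=1+p$, the right side is at most $B\|f\|_\HH^2\le B$.

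The terms containing $m$ contribute at most $Bm^2|U|$, where $|U|$ is the length of $U$. Let $D'$ be a maximal subset of the design whose points are at least $1$ apart. Then $|U|\le3\,\#D'$, and (\ref{EL}) gives
\[
m^2\,\#D'\le2\epsilon^2|c|^2+2\sum_{y\in D'}f(y)^2\le6+B\|f\|_{(1)}^2\le B .
\]
Finally, $\int\zeta_t(x)^2dt\le2$. Hence $\int_Ua_t^2\,dt\le B$.\epf

\section{Examples}

Two families of designs give all the lower bounds in Theorem~\ref{main}. In this section $\theta$ is fixed, and constants may depend on it.

\begin{example}{\rm
Choose $k$ with $p_k=p$. Place two design points at $0$ and $h\le1/2$ on the $k$-th axis. The contrast $(-1,1)'$ is an eigenvector of $R$, with eigenvalue $\lambda=1-\exp(-\theta_kh^p)$. This eigenvalue takes every value in an interval $(0,\lambda_0]$ with $\lambda_0<1$. The other eigenvector is $\one$, so for $G=g(R)$, (\ref{CG}) gives
\[
\Delta(C_G)=\rho(\lambda)^2\,\frac{(r_2-r_1)^2}{2\lambda}.
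\]
If $p\le1$, predict at the second design point, where $r_2-r_1=\lambda$. If $p>1$, predict at the point $1$ of the same axis, where $r_2-r_1\ge bh\ge b\lambda^{1/p}$. In both cases,
\begin{equation}\label{low}
\mathcal E_2(G)\ge b\sup_{0<\lambda\le\lambda_0}\lambda^\gamma\rho(\lambda)^2 .
\end{equation}
For $G_M$, the choice $\lambda=\lambda_0\delta/M$ has $\rho(\lambda)\ge1/e$. This proves the first lower bound in (a).

For (d), we use the Bernstein--Walsh argument. Put $a=\lambda_0\delta/(8M^2)$. The function $w(\lambda)=\{(a-\lambda)/(\lambda_0-\lambda)\}^{1/2}$ maps the complement of $[a,\lambda_0]$ in the Riemann sphere conformally onto the right half-plane. The numbers $w_j=w(-\delta_j)$ are at least $(\delta/2)^{1/2}$, so $w(0)/w_j\le1/(2M)$. The function $\rho\prod_j(w-w_j)/(w+w_j)$ is holomorphic on that complement, including at infinity, and has boundary modulus $|\rho|$. Since $\rho(0)=1$, the maximum principle gives
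\[
\max_{[a,\lambda_0]}|\rho|\ge\prod_{j=1}^M\frac{w_j-w(0)}{w_j+w(0)}\ge\Big(\frac{2M-1}{2M+1}\Big)^M\ge\frac13 .
\]
With (\ref{low}), this proves (d). Both $G_M$ and $G_M^*$ have the form required in (d). We therefore obtain the second lower bound in (a) and, since $\gamma=0$ for $p=2$, the first claim in (c).
}\end{example}

\begin{example}{\rm
Let $d\ge2$. By Example~1, we may assume that $p<2$. We construct staircase designs on which the interpolator integrates a partial derivative along a curve. The idea comes from the failure of the sharp Markov property for the Brownian sheet (see Dalang and Walsh 1992). Cantor sets make it work for arbitrarily small powers, and the estimate below is a dyadic refinement argument as in Young's integral.

For $k=1,2$, put $\varrho_k=\min\{1/2,(2/3)^{1/p_k}\}$ and $\bar p_k=\min\{p_k,1\}$, so that $\varrho_k^{\bar p_k}\le2/3$. Starting from $[0,1]$, repeatedly keep the two end subintervals of relative length $\varrho_k$. Let $\pi_k$ be the measure that gives mass $2^{-l}$ to each interval of generation $l$, and let $\phi_k$ be its distribution function.

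On $[0,1]$, $\phi_k$ agrees with a member of the $k$-th univariate space. If $\varrho_k=1/2$, this holds because $\phi_k(t)=t$. Otherwise $p_k<1$, and
\[
\iint|t-t'|^{-p_k}d\pi_k\,d\pi_k\le B\sum_l2^{-l}\varrho_k^{-lp_k}=B\sum_l(3/4)^l<\infty .
\]
This energy is a constant multiple of $\int|\xi|^{p_k-1}|\tilde\pi_k|^2d\xi$ (Mattila 1995, Lemma 12.12). So a smooth cutoff of $\phi_k$ has finite norm $\|\cdot\|_{((1+p_k)/2)}$, as required. Constants on $[0,1]$ also extend to members of each univariate space. Hence some $F\in\HH$ satisfies $F(t_1,\dots,t_d)=\phi_1(t_1)-\phi_2(t_2)$ on $\chi$. We take $F$ as the simulator.

Let $t^k_{l,j}$, $0\le j<2^l$, be the left endpoints of the intervals of generation $l$, and put $t^k_{l,2^l}=1$. Then $\phi_k(t^k_{l,j})=j2^{-l}$ and $t^k_{l+1,2j}=t^k_{l,j}$. Setting all other inputs to zero, define
\[
\nu_l=\sum_{j<2^l}\big(e_{t^1_{l,j+1}}-e_{t^1_{l,j}}\big)\otimes e_{t^2_{l,j}} .
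\]
Its support $D_l$ is a design with $2^{l+1}$ points. Half of the outputs on $D_l$ equal $0$ and the rest equal $2^{-l}$. Thus $|Y|=2^{-l/2}$, while $\nu_l(F)=1$.

The measures $\nu_l$ converge. Indeed,
\[
\nu_{l+1}-\nu_l=\sum_{j<2^l}\xi_j\otimes\xi_j',\qquad\xi_j=e_{t^1_{l,j+1}}-e_{t^1_{l+1,2j+1}},\quad\xi'_j=e_{t^2_{l+1,2j+1}}-e_{t^2_{l,j}} .
\]
Each $\xi_j'$ is an increment over a length at most $\varrho_2^l$, so $|\langle\xi_i',\xi_j'\rangle|\le B(2/3)^l$. The $\xi_j$ are increments over disjoint intervals, of lengths $h_j$ say. If $K_1$ is the first factor of $K$, then $\sum_i|\langle\xi_i,\xi_j\rangle|$ is at most the total variation of $K_1(\cdot-h_j)-K_1$. For $p_1\le1$ this variation is $4\{1-K_1(h_j)\}$, by convexity on the half-line. For $p_1>1$ it is at most $h_j\int|K_1''|$. In both cases it is at most $Bh_j^{\bar p_1}$.

Suppose that $(j+1)2^{-l}$ has reduced denominator $2^i$ with $i\ge1$. Then $t^1_{l,j}$ and $t^1_{l,j+1}$ lie in one interval of generation $i-1$, so $h_j\le\varrho_1^{i-1}$. There are $2^{i-1}$ such $j$, and the one remaining $j$ has $h_j\le\varrho_1^l$. Hence $\sum_jh_j^{\bar p_1}\le3(4/3)^l$, and
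\[
\|\nu_{l+1}-\nu_l\|^2\le B(8/9)^l .
\]
Fix $J$ such that $\|\nu_l-\nu_J\|\,\|F\|_\HH\le1/2$ for all $l\ge J$.

Let $\hat y$ be the interpolator of $F$ on $D_l$, where $l\ge J$. It is a constant plus a function of norm at most $\|F\|_\HH$, and $\nu_l(\hat y)=1$. Both $\nu_l$ and $\nu_J$ have mass zero, so $\nu_J(\hat y)\ge1/2$. Consequently $|\hat y(x)|\ge2^{-J-2}$ at some $x\in D_J$. At that point, (\ref{det}) gives
\begin{equation}\label{stair}
\Delta(c)^{1/2}\,\|F\|_\HH\ge2^{-J-2}-2^{-l/2}|c|\qquad\text{whenever }\one'c=1 .
\end{equation}
Both $G_M$ and $G_M^*$ are polynomials in $R_\delta^{-1}$, so their norms are bounded independently of the design. By Lemma~\ref{L1}, so is $|C_G|$. Letting $l\to\infty$ in (\ref{stair}) gives $\sup_n\mathcal E_n(G)\ge4^{-J-2}\|F\|_\HH^{-2}$. This completes the proof of (c), and of Theorem~\ref{main}.
}\end{example}

\section{Discussion}

The theorem of RHK says that iterative regularization eventually recovers the interpolator. Theorem~\ref{main} says how long this takes on the worst design. For $p<2$ and a bounded number of runs, an excess MSE of $\tau$ requires of the order of $\delta\tau^{-1/\gamma}$ steps of their scheme. The recursion (\ref{rec}) requires the square root of that number. For instance, the guarantee of Lemma~\ref{L2} after $100$ accelerated steps equals that after $3334$ ordinary steps.

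A few points deserve comment. First, the upper bounds hold design by design, with constants free of $\theta$. They therefore cover the design-dependent nugget of RHK. Through (\ref{det}), they also apply when $\theta$ is estimated from the data, with the norm of $F$ taken at the estimated value.

Second, RHK observed that lowering the power from $2$ to $1.99$ removes much of the near-singularity for space-filling designs, but that it remains frequent for sequential designs. Our result is consistent with the second observation. Any reduction of the power restores uniform convergence for bounded $n$, but $\gamma=1/199$ at $p=1.99$, compared with $\gamma=1/3$ at $p=3/2$ and $\gamma=1$ for $p\le1$.

Third, some questions remain. For $d\ge2$ we have not determined how $B$ grows with $n$. Inequality (\ref{stair}) and the bound $\|G_M\|_2\le M/\delta$ show that it grows at least like $n^\gamma$. Part (d) does not cover methods such as conjugate gradients, whose coefficients depend on the design. The remark in Section~4 allows for errors in $R$, but we have not analyzed rounding errors within the recursion.

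In summary, the recursion (\ref{rec}) has the better worst-case guarantee at the same number of solves. With the Gaussian correlation, it reproduces the observed outputs at a design-free rate. A design-free guarantee of closeness to the interpolator at unsampled points requires a power below two.

\begin{center}\textbf{REFERENCES}\end{center}

\begin{description}
\item {\sc Berman, S. M.} (1973). Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.}, 23, 69--94.
\item {\sc Dalang, R. C.} and {\sc Walsh, J. B.} (1992). The sharp Markov property of the Brownian sheet and related processes. \emph{Acta Math.}, 168, 153--218.
\item {\sc Eisenbaum, N.} (2003). On the infinite divisibility of squared Gaussian processes. \emph{Probab. Theory Related Fields}, 125, 381--392.
\item {\sc Engl, H. W., Hanke, M.} and {\sc Neubauer, A.} (1996). \emph{Regularization of Inverse Problems}. Kluwer, Dordrecht.
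\item {\sc Hanke, M.} (1991). Accelerated Landweber iterations for the solution of ill-posed equations. \emph{Numer. Math.}, 60, 341--373.
\item {\sc Hanke, M.} and {\sc Groetsch, C. W.} (1998). Nonstationary iterated Tikhonov regularization. \emph{J. Optim. Theory Appl.}, 98, 37--53.
\item {\sc Karvonen, T.} and {\sc Oates, C. J.} (2026). Why not to use the Gaussian kernel. arXiv:2608.26974.
\item {\sc Kindermann, S.} (2026). Regularization of linear inverse problems by rational Krylov methods. arXiv:2601.10389.
\item {\sc Li, D.} and {\sc Sire, Y.} (2021). Remarks on the Bernstein inequality for higher order operators and related results. arXiv:2109.07952.
\item {\sc Mattila, P.} (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.
\item {\sc Peng, C.-Y.} and {\sc Wu, C. F. J.} (2014). On the choice of nugget in kriging modeling for deterministic computer experiments. \emph{J. Comput. Graph. Statist.}, 23, 151--168.
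\item {\sc Ranjan, P., Haynes, R.} and {\sc Karsten, R.} (2011). A computationally stable approach to Gaussian process interpolation of deterministic computer simulation data. \emph{Technometrics}, 53, 366--378. arXiv:1003.1315.
\item {\sc Sacks, J., Welch, W. J., Mitchell, T. J.} and {\sc Wynn, H. P.} (1989). Design and analysis of computer experiments. \emph{Statistical Science}, 4, 409--423.
\item {\sc Schilling, R. L., Song, R.} and {\sc Vondra\v cek, Z.} (2012). \emph{Bernstein Functions}, 2nd ed. De Gruyter, Berlin.
\item {\sc Scott, T. A.} (2026). The danger of double precision: working precision as a hidden constraint in Gaussian process maximum likelihood. arXiv:2611.33647.
\item {\sc Stewart, G. W.} (1989). On scaled projections and pseudoinverses. \emph{Linear Algebra Appl.}, 112, 189--193.
\item {\sc Varopoulos, N. Th.} (1985). Hardy--Littlewood theory for semigroups. \emph{J. Funct. Anal.}, 63, 240--260.
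\item {\sc Wendland, H.} and {\sc Rieger, C.} (2005). Approximate interpolation with applications to selecting smoothing parameters. \emph{Numer. Math.}, 101, 729--748.
\item {\sc Zolotarev, V. M.} (1986). \emph{One-Dimensional Stable Distributions}. American Mathematical Society, Providence, RI.
\end{description}

\end{document}
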